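# Existence, width selection and stability of localised travelling waves in a steady background near the Takens–Bogdanov bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady and oscillatory patterns set in together at a Takens–Bogdanov bifurcation. By time stepping a Swift–Hohenberg-type model of this bifurcation, Alrihieli, Rucklidge and Subramanian found, for one set of coefficients, a localised travelling wave in a steady background. Its width was uniquely selected, and they left the reason open. We prove that the model has exact states of this type arbitrarily close to the Takens–Bogdanov point whenever the steady bifurcation is supercritical and one nondegeneracy condition holds. We also obtain localised steady states in a travelling wave background. In a wide periodic domain, the number of rolls fixes the width through a lever rule. We give a sharp criterion for stability in the full PDE. It shows that both types of state are asymptotically stable for seven of the nine supercritical coefficient sets tabulated for the model.

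*Keywords:* pattern formation, Takens–Bogdanov bifurcation, spatial localisation, drift bifurcation.

## 1. Introduction

In double-diffusive convection, the onset of motion changes from steady to oscillatory at a Takens–Bogdanov (TB) point. In a domain one wavelength wide, the amplitude $z$ of the pattern obeys

$$\ddot z=\mu z+\nu\dot z+A|z|^2z+C(\dot z\bar z+z\dot{\bar z})z+D|z|^2\dot z .\tag{1.1}$$

Dangelmayr & Knobloch (1987) classified the dynamics of (1.1). For $A<0$, steady states (SS) exist in $\mu>0$. Travelling waves (TW) branch from them in a drift bifurcation on the half line $L_m:\ \mu D=\nu A$. Tateyama et al. (2026) find the same normal form in nonreciprocal systems.

To study wide domains, Alrihieli, Rucklidge & Subramanian (2021), referred to below as ARS, introduced the model

$$u_{tt}=\big(\mu-(1+\partial_x^2)^2\big)u+\big(\nu-b(1+\partial_x^2)^2\big)u_t+N,\qquad b>1,\tag{1.2}$$

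$$N=Q_1u^2+Q_2uu_{xx}+C_1u^3+C_2u^2u_t+C_3u_t^3+C_4u_x^2u_t+C_5uu_xu_{xt}.$$

They showed that it reduces to (1.1) with

$$\begin{aligned}A&=\tfrac19(Q_1-Q_2)(38Q_1-23Q_2)+3C_1,\\ C&=2b(Q_1-Q_2)(Q_2-2Q_1)+C_2-C_4+C_5,\\ D&=\tfrac b9(Q_1-Q_2)(10Q_2-4Q_1)+C_2+3C_4-C_5.\end{aligned}\tag{1.3}$$

One of the two new states in their simulations is a localised TW in an SS background (LTW-SS). It was found in a single case of the normal form, chosen for its bistability, and its width did not depend on the initial width.

Patches of drifting rolls are also known near parity-breaking bifurcations (Coullet, Goldstein & Gunaratne 1989). Formal amplitude–phase equations show that they can be stable even when the bifurcation is supercritical (Riecke & Paap 1992; Caroli, Caroli & Fauve 1992; reviewed by Riecke 1998). The mechanism used below, localisation through the local wavenumber, is due to these authors. A conserved quantity stabilises a pair of bistable fronts in a similar way in the equation of Rubinstein & Sternberg (1992). For steady patterns in oscillating backgrounds, see Al Saadi et al. (2024) and Roberts & Sandstede (2024). We know of no published proof of existence or stability of LTW-SS near a TB point.

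In this paper we give such proofs for (1.2) itself. Throughout, we assume

$$a:=-A>0,\qquad B:=b+D/a\neq0 .\tag{1.4}$$

No bistability in (1.1) is required.

Section 2 treats the linear problem, and Section 3 reduces the PDE to a planar system. In Section 4 we construct LTW-SS, and also localised SS in a TW background (LSS-TW). In Section 5 we derive the width law and state the stability criterion, which is proved in Section 6. Section 7 concludes.

## 2. Linear dynamics near the TB bifurcation

Write (1.2) as $P(\partial_t,-i\partial_x)u=N(Ju)$, where $Ju=(u,u_x,u_{xx},u_t,u_{xt})$. The symbols of $P$ and $J$ are

$$P(\lambda,K)=\lambda^2-\nu\lambda-\mu+(1+b\lambda)(1-K^2)^2,\qquad J(\lambda,K)=(1,iK,-K^2,\lambda,iK\lambda).$$

**Lemma 1.** *At $\mu=\nu=0$, the only zeros of $P$ with $K$ real and $\operatorname{Re}\lambda\ge0$ are $(0,\pm1)$. For small $\delta_0>0$, if $\operatorname{Re}\lambda\ge-\delta_0$, $|\operatorname{Im}K|\le\delta_0$ and $|\lambda|+|K|$ is large, then*

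$$|P|\gtrsim(1+|\lambda|)(1+|\lambda|+|K|^4),\qquad |J/P|\lesssim(1+|K|^2)^{-1}.$$

*The last bound is preserved by $\lambda\partial_\lambda$, $K\partial_K$ and derivatives in $\lambda,K,\mu,\nu$.*

*Proof.* For $K^2\ne1$, $P$ is a quadratic in $\lambda$ with positive coefficients, which gives the first claim. Next, $P/(1+b\lambda)=(1-K^2)^2+\lambda/b+O(1)$. When large, the first term has argument near $0$, while the second has real part bounded below. They therefore cannot cancel. The other bounds follow from the quotient rule. ∎

We seek modulations travelling through steady rolls of wavenumber $k$:

$$u=U(\xi,\theta)=\sum_nU_n(\xi)e^{in\theta},\qquad \xi=k(x-ct),\quad\theta=kx.\tag{2.1}$$

Put $\Lambda=(\mu,\nu,k-1,c-2)$. The mode $e^{in\theta+ip\xi}$ has $\lambda=-ikcp$ and $K=k(n+p)$, so at $\Lambda=0$ only $p=0$, $n=\pm1$ is critical.

On $Z=U_1$ the linear operator is $P_1(\partial_\xi)$, where $P_1(z)=P(-kcz,k(1-iz))$. At $\Lambda=0$,

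$$P_1(z)=z^3\big[h_0+(1-8ib)z-2bz^2\big],\qquad h_0=8b+4i .$$

The speed $c=2$ is singled out because it makes the root triple. Reflection gives the corresponding states with $c$ near $-2$.

## 3. Reduction to a planar system

Here "smooth" means having any prescribed finite number of derivatives.

### 3.1 The centre manifold

As a device, replace $P_1$ by $P_1-\zeta$ with $\zeta\in\mathbb C$ small, and make the conjugate change for $n=-1$. The model is the case $\zeta=0$.

Factor $P_1-\zeta=h\pi$, where $\pi=z^3+\pi_2z^2+\pi_1z+\pi_0$ has small coefficients and $h$ has no imaginary roots. At the origin $\partial_cP_1=4z^2+O(z^3)$, so there

$$\partial_c\pi_0=\partial_c\pi_1=0,\qquad h_0\,\partial_c\pi_2=4.\tag{3.1}$$

**Lemma 2.** *For small $(\Lambda,\zeta)$, solutions (2.1) with $\sup_\xi\|JU\|_{H^1(S^1)}$ small correspond to the small solutions of a smooth equation*

$$\pi(\partial_\xi)Z=F(Z,Z',Z'').$$

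*The function $F$ is of cubic order and commutes with $Z\mapsto e^{i\alpha}Z$. Up to quadratic terms, $U=Ze^{i\theta}+\text{c.c.}$*

*Proof.* Put $V=JU$. For $n\ne\pm1$, Lemma 1 shows that $J/P$ is analytic in a strip about the real $p$-axis. It and its $\Lambda$-derivatives are $O((1+|n+p|^2)^{-1})$ there. Shifting the contour shows that its inverse Fourier transform decays exponentially, uniformly in $n$. These harmonics of $V$ are thus the convolution of $N(V)$ with an exponentially decaying kernel acting on $H^1(S^1)$.

For $n=1$ we have $\pi(\partial_\xi)Z=h(\partial_\xi)^{-1}N_1$, where $h^{-1}$ is again such a convolution. Also, $V_1$ is linear in $(Z,Z',Z'')$. Solve for $Z$ by variation of constants from data at $\xi=0$, and cut off $N$ outside a small ball of the algebra $H^1(S^1)$. The resulting map is a contraction on functions of small exponential growth.

The standard argument now applies (Vanderbauwhede & Iooss 1992; for convolution equations, Faye & Scheel 2018). The fixed point is smooth in the data and parameters. Uniqueness makes it compatible with shifts in $\xi$ and $\theta$, and $F$ is the value of $h^{-1}N_1$ at $\xi=0$. Shifts in $\theta$ exclude quadratic terms from $F$ and show that $U$ is smooth in $\theta$. ∎

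Let $\rho=|Z|^2$, $w=Z'/Z$ and $\psi=\operatorname{Im}w$. Then

$$\rho'=2\rho\operatorname{Re}w,\qquad w''=H:=-\pi(w)-(3w+\pi_2)w'+F/Z.\tag{3.2}$$

The quotient $F/Z$ is even in $|Z|$ and vanishes at $Z=0$. By Whitney's theorem on even functions, it is $\rho$ times a smooth function of $(\rho,w,w')$.

### 3.2 Periodic waves

At the origin $\partial_\zeta H=1/h_0$. Hence $H(\rho,i\psi,0)=0$ can be solved as $\zeta=E(\rho,\psi;\Lambda)$. For this $\zeta$, $Z=\sqrt\rho\,e^{i\psi\xi}$ gives a periodic wave with wavenumber $K=k(1+\psi)$ and frequency $\omega=kc\psi$. Therefore $E=P(-i\omega,K)-N_1/Z$.

The other harmonics of this wave are the unique small solution of a contraction involving only $(\rho,\omega,K,\mu,\nu)$. So $N_1/Z$ is a smooth function of these variables. Reflection in $x$ shows that $\omega\mapsto-\omega$ conjugates it. Thus

$$\operatorname{Re}E=-\omega^2-\mu+(1-K^2)^2-\rho\tilde A,\qquad \operatorname{Im}E=\omega\big[\nu-b(1-K^2)^2+\rho\tilde D\big].$$

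Here $\tilde A,\tilde D$ are real, smooth and even in $\omega$. At the origin they equal the coefficients $A,D$ of (1.1).

Now scale

$$\rho=\frac\mu a(1+\mu r),\quad K=1+\mu(q_*+\kappa),\quad\omega=\mu\varpi,\quad \nu=-\frac{D\mu}a+\mu^2(\sigma_*+\sigma).\tag{3.3}$$

With constants $\alpha_0,\alpha_1$, this gives

$$\operatorname{Re}E=\mu^2(r-r_0)+O(\mu^3),\qquad r_0=\varpi^2-4\kappa^2+\alpha_1\kappa+\alpha_0,\qquad\operatorname{Im}E=O(\mu^3).\tag{3.4}$$

At $r=r_0$, the leading part of $\operatorname{Im}E$ is

$$\mu^3\varpi\big[\sigma+\sigma_*-4B(q_*+\kappa)^2+(D/a)\varpi^2+e_1(q_*+\kappa)+e_0\big],$$

where $e_0,e_1$ depend only on the coefficients in (1.2). We choose $q_*=e_1/(8B)$ and $\sigma_*=-e_0-e_1^2/(16B)$. Then, at $r=r_0$,

$$\operatorname{Im}E=\mu^3\varpi\,\Gamma(\kappa,\varpi)+O(\mu^4),\qquad\Gamma=\sigma-4B\kappa^2+(D/a)\varpi^2.\tag{3.5}$$

Return to $\zeta=0$. Taylor's formula gives $H(\rho,i\psi,0)=-\mathcal M^{-1}E$, where the real-linear map $\mathcal M$ equals $h_0$ at the origin. Expanding also in $\operatorname{Re}w$ and $w'$ puts (3.2) in the exact form

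$$\mathcal Mw''+\mathcal Bw'+\mathcal A\operatorname{Re}w+E=0.\tag{3.6}$$

By (3.2), $\mathcal A$ and $\mathcal B$ vanish at the origin. Their linear Taylor parts are $h_0\pi_1$ and $h_0(3w+\pi_2)$, each plus a term proportional to $\rho$.

### 3.3 The slow manifold

**Proposition 3.** *Let $k=1+\mu(q_*+q)$ and $c=2+\mu c_1$, with $\nu$ as in (3.3). On any compact set of $(y,y_X,q,\sigma,c_1)$, for small $\mu>0$, there is a planar system*

$$8b\,y_{XX}+(S-12y)y_X+f(y)=O(\mu^{1/3}),\tag{3.7}$$

$$S=4c_1+S_0(q),\qquad f(y)=2y\,\Gamma(q+y,2y)=2y\big(\sigma-4Bq^2-8Bqy-4by^2\big),$$

*with $S_0$ a polynomial and with the error estimate valid also for derivatives. Each orbit remaining in the set gives an exact solution of (1.2),*

$$u=2\sqrt{\mu/a}\,\big[\cos(kx+\varphi(X))+O(\sqrt\mu)\big],\qquad X=\mu k(x-ct),\quad\varphi_X=y+O(\mu).\tag{3.8}$$

*The point $y=0$ is an exact equilibrium and gives the SS of wavenumber $k$. Other equilibria give TW.*

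*Proof.* Put $\epsilon=\mu^{1/3}$ and

$$\operatorname{Re}w=\mu\epsilon r_1,\quad\operatorname{Re}w'=\mu\epsilon^2r_2,\quad\operatorname{Im}(h_0w)=8b\mu y,\quad\operatorname{Im}(h_0w')=8b\mu^2v .$$

On bounded sets, $\mathcal M-h_0$, $\mathcal A$ and $\mathcal B$ are $O(\mu)$. Also $\kappa=q+y+O(\epsilon)$ and $\varpi=2y+O(\epsilon)$. The function $\bar r(y)=r_0(q+y,2y)$ is affine in $y$. Equations (3.2), (3.4) and (3.6) give

$$\begin{gathered}r'=2\epsilon(1+\mu r)r_1,\qquad r_1'=\epsilon r_2,\qquad r_2'=-\epsilon\big[8b|h_0|^{-2}(r-\bar r(y))+O(\epsilon)\big],\\ y'=\mu v,\qquad v'=O(\epsilon)r_1+O(\epsilon^2)r_2+O(\mu).\end{gathered}$$

In the variable $\epsilon\xi$, the system at $\epsilon=0$ has the plane of equilibria $r=\bar r(y)$, $r_1=r_2=0$. Its transverse eigenvalues are the cube roots of $-16b/|h_0|^2$, so it is normally hyperbolic. By Fenichel (1979) it persists as a smooth graph over $(y,v)$, displaced by $O(\epsilon)$. The graph contains every orbit that stays near it.

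Differentiating the graph along the flow gives $\epsilon r_1=O(\mu)+O(\epsilon)v'$ and $r_2=O(\mu)+O(1)v'$. The last equation of the system then gives $v'=O(\mu)$. Consequently

$$\operatorname{Re}w=\mu^2\big(\tfrac12\bar r_yv+O(\epsilon)\big),\quad w'=\mu^2(iv+O(\epsilon)),\quad w''=\mu^3(iv_X+O(\epsilon)).$$

By (3.1), $\mathcal A=\mu\mathcal A_0(q)$ and $\mathcal B=\mu(3ih_0y+4c_1+\mathcal B_0(q))$, up to $O(\mu\epsilon)$. The imaginary part of (3.6), divided by $\mu^3$, is therefore (3.7). The term $-12yv$ arises as $\operatorname{Im}(3ih_0y\cdot iv)$, and $S_0$ collects the contributions of $\mathcal A_0$ and $\mathcal B_0$.

Finally, $E$ is real at $\psi=0$. So (3.4) gives an exact equilibrium with $w=0$, which must lie on the graph. ∎

## 4. Localised TW and localised SS on the line

Write $f=-8by(y-y_1)(y-y_2)$, so that

$$y_1+y_2=-2Bq/b,\qquad y_1y_2=(4Bq^2-\sigma)/(4b).$$

When $0<y_1/y_2<1$, both $0$ and $y_2$ are saddles of (3.7).

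At $\mu=0$, substitution shows that $y_X=\varsigma y(y_2-y)$ solves (3.7) exactly when

$$4b\varsigma^2+3\varsigma-2b=0,\qquad S=8b(y_1/\varsigma-\varsigma y_2).$$

The two roots $\varsigma$ have opposite signs. They give a front from $0$ to $y_2$ at $S=S_\uparrow$ and a front from $y_2$ to $0$ at $S=S_\downarrow$, with

$$S_\uparrow-S_\downarrow=2\sqrt{9+32b^2}\,\big(2|y_1|-|y_2|\big).\tag{4.1}$$

The speeds agree at the Maxwell point $y_2=2y_1$, that is, at

$$\sigma=\sigma_M(q):=4Bq^2\Big(1-\frac{8B}{9b}\Big).$$

Every saddle connection of (3.7) at $\mu=0$ breaks transversally as $S$ varies. Indeed, its Melnikov integral is a nonzero multiple of

$$\int y_X^2\exp\Big(\frac1{8b}\int_0^X(S-12y)\Big)\,dX>0.\tag{4.2}$$

**Theorem 1.** *Assume (1.4). Let $q\ne0$ and $\sigma_M(q)<\sigma<4Bq^2$. For all small $\mu>0$, (1.2) has an LTW-SS of the form (3.8). It converges exponentially to translates of the SS of wavenumber $k$ as $x-ct\to\pm\infty$. For the given $(\mu,\nu,k)$, its speed and profile are locally unique in the scaled variables, up to translations in $x$ and $t$.*

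*Proof.* The hypothesis says that $0<y_1/y_2<1/2$, so $S_\uparrow<S_\downarrow$. We may take $y_2>0$, since $y\mapsto-y$ only changes the sign of the coefficient $12$.

At $\mu=0$, orbits satisfy $8b\,dv/dy=12y-S-f/v$ with $v=y_X$. Let $S_\uparrow<S<S_\downarrow$. By comparison with the two fronts, the unstable and stable separatrices of $0$ first reach $v=0$ at points $y^u,y^s\in[y_1,y_2)$. The value $y_1$ means convergence to that equilibrium.

Both points are continuous in $S$, with $y^u$ nonincreasing and $y^s$ nondecreasing. Moreover $y^u\to y_2$ as $S\to S_\uparrow$, and $y^s\to y_2$ as $S\to S_\downarrow$. So they agree for some $S$. The common value is not $y_1$, which cannot be both a stable and an unstable node.

We thus have a homoclinic orbit. By (4.2) this value of $S$ is unique, and the orbit persists, locally uniquely, for small $\mu$. Proposition 3 completes the proof. ∎

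For wide states we assume in addition that

$$8B\ne9b,\qquad\sigma=\sigma_M(q_M),\quad q_M\neq0.\tag{4.3}$$

At $q=q_M$ we have $y_2=y_M:=-4Bq_M/(3b)$. Implicit differentiation there gives $\partial_qy_1=(2B-3b)/b$ and $\partial_qy_2=(3b-4B)/b$. By (4.1), the number $k_0=\partial_q(S_\uparrow-S_\downarrow)$ satisfies

$$y_Mk_0=2\sqrt{9+32b^2}\,|y_M|\,(8B-9b)/b\neq0.\tag{4.4}$$

**Theorem 2.** *Assume (1.4) and (4.3). There are $\ell_*,\gamma_0>0$ such that the following holds for all small $\mu\ge0$ and all $\ell_S,\ell_T\in[\ell_*,\infty]$. For some $(q,S)$ within $O(e^{-\gamma_0\min(\ell_S,\ell_T)}+\mu^{1/3})$ of the Maxwell values, (3.7) has an orbit made of the two fronts, separated by an SS plateau of length $\ell_S$ and a TW plateau of length $\ell_T$.*

*For $\mu>0$, taking $\ell_S=\infty$ gives LTW-SS of every large width, and taking $\ell_T=\infty$ gives LSS-TW of every large width. If both lengths are finite, the orbit is periodic.*

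*Proof.* This is the planar case of the method of Lin (1990). By (4.2), the fronts persist on curves $S=S^\mu_{\uparrow,\downarrow}(q)$ that are $C^1$-close to $S_{\uparrow,\downarrow}(q)$.

Take sections across the fronts at $y=y_M/2$. For each large passage time, there is a unique nearby orbit segment from one section to the other past a given saddle. Its endpoints are exponentially close to that saddle's separatrices, as are their parameter derivatives.

The two segments therefore join when $S-S^\mu_\uparrow(q)$ and $S-S^\mu_\downarrow(q)$ equal two exponentially small functions. By (4.4), the implicit function theorem solves these equations for $(q,S)$, continuously in $(\ell_S,\ell_T)$. ∎

## 5. Width selection in a periodic domain

Consider a domain of length $L=\ell/\mu$ containing $N_r$ wavelengths of the pattern. To leading order, the wavenumbers of the two plateaus are

$$K_S=1+\mu(q_*+q_M),\qquad K_T=K_S+\mu y_M .$$

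Define

$$\beta=\frac{2\pi N_r/L-K_S}{K_T-K_S},\qquad G=4B-3b=b+\frac{4D}a .\tag{5.1}$$

**Theorem 3.** *Assume (1.4) and (4.3), and let $\beta$ lie in a compact subset of $(0,1)$ on which $2\beta G\ne b$. Let $\ell$ be large and $0<\mu<\mu_0(\ell)$.*

*(i) There is an $L$-periodic solution (3.8) with $N_r$ wavelengths, one SS plateau and one TW plateau. In every such solution from Theorem 2, the TW plateau has width*

$$W=\big(\beta+O(1/\ell)\big)L.\tag{5.2}$$

*(ii) Suppose also that $C<0$. If*

$$8D/a<b\qquad\text{and}\qquad2\beta G<b,\tag{5.3}$$

*then the solution is asymptotically stable: every solution starting close to it in $H^4\times H^2$ converges exponentially to one of its translates in $x$ and $t$. If either inequality is reversed, it is linearly unstable.*

*Proof of (i).* A solution from Theorem 2 fits the domain when $\ell_S+\ell_T=k\ell$ and its total phase is $2\pi N_r$. With $\langle\cdot\rangle$ denoting the mean, the phase condition reads

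$$q+\langle y\rangle+O(\mu)=q_M+\beta y_M .$$

The left side is continuous in $\ell_T$ and equals $q_M+y_M\ell_T/\ell+O(1/\ell+\mu^{1/3})$. The intermediate value theorem gives a solution, and every solution satisfies (5.2). ∎

The width is thus selected in two steps. Equality of the front speeds fixes the two plateau wavenumbers, and the number of rolls then fixes the proportion of each plateau.

Table 1 applies Theorem 3 to the coefficient sets with $A<0$ in Table 1 of the arXiv version of ARS, with $b=2$. In all of them $B\ne0$ and $8B\ne9b$, so the states exist.

| Case | $A$ | $C$ | $D$ | States of Theorem 3 |
|---|---|---|---|---|
| I− | −2.37 | −6.32 | 4.72 | unstable |
| II− | −1.94 | −3.00 | −1.22 | stable for all $\beta$ |
| III− | −3.07 | −0.64 | −1.44 | stable for all $\beta$ |
| IV− | −3.17 | −0.40 | −1.52 | stable for all $\beta$ |
| V− | −3.18 | −0.30 | −1.67 | stable for all $\beta$ |
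| VI− | −3.22 | −0.27 | −1.59 | stable for all $\beta$ |
| VII− | −3.21 | −0.23 | −1.69 | stable for all $\beta$ |
| VIII− | −3.26 | −0.04 | −1.89 | stable for all $\beta$ |
| IX− | −3.32 | 0.12 | −1.94 | stability not decided |

*Table 1. Values of (1.3). Small $\beta$ gives LTW-SS, and $\beta$ near $1$ gives LSS-TW.*

## 6. Stability

Fix $\ell$ and let $\mu\to0$ along a sequence. After passing to a subsequence, $(q,S,y)$ converges to a periodic orbit of Theorem 2 with $\mu=0$. Constants in Sections 6.1 and 6.2 may depend on $\ell$.

In the moving frame the solution has time period $2\pi/(kc)$. We seek Floquet solutions $e^{\lambda t}V(\xi,\theta)$ with $|\operatorname{Im}\lambda|\le kc/2$ and $\operatorname{Re}\lambda\ge-\delta\mu^2$, where $\delta=\delta(\ell)>0$ is small.

For $|\lambda|\ge\lambda_0$, with $\lambda_0>0$ fixed, Lemma 1 bounds $J/P$ on all modes. The derivative of $N$ is $O(\sqrt\mu)$, so a Neumann series excludes such exponents.

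For $|\lambda|\le\lambda_0$, the same argument eliminates the harmonics $n\ne\pm1$, analytically in $\lambda$. What remains is the linearisation of

$$P(\partial_t,1-i\partial_x)\tilde Z=\mathcal N(\tilde Z),\qquad\tilde Z=Ze^{i(k-1)x}.\tag{6.1}$$

Here $\mathcal N$ is a series of multilinear Fourier multipliers of degrees $3,5,\dots$, convergent for small absolutely summable Fourier series. Their symbols are built from $J/P$ at noncritical modes and are smooth by Lemma 1.

Since $r$ and $y$ are uniformly smooth in $X$, the frequencies of $\tilde Z$ are $O(\mu)$, with Fourier coefficients decaying at any prescribed algebraic rate. We may therefore Taylor expand the symbols term by term.

### 6.1 Long waves

Put $Y=\mu x$, $T=\mu t$ and $\tilde Z=\sqrt\rho\,e^{i(q_*Y+\varphi)}$, so that $\kappa=\varphi_Y$ and $\varpi=-\varphi_T$. Divide (6.1) by $\tilde Z$. The terms without derivatives of $(r,\kappa,\varpi)$ form $E$. Using $(1-K^2)^2=4(K-1)^2+4(K-1)^3+\cdots$, the real and imaginary parts give

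$$\begin{gathered}r=r_0(\kappa,\varpi)+O(\mu),\\ \varphi_{TT}-4\varphi_{YY}+\mu\big[\varpi\Gamma-4b\varphi_{YYT}-12\kappa\varphi_{YY}-\varpi r_T-4\kappa r_Y+\mathcal I\big]=O(\mu^2).\end{gathered}\tag{6.2}$$

The term $\mathcal I$ comes from $q_*$ and the cubic symbol. It is a linear combination of $\varphi_{YY},\varphi_{YT},\varphi_{TT},r_Y,r_T$ with real constant coefficients. The linearisation of (6.2) is valid on each fixed Fourier mode when $\lambda=O(\mu)$.

For a wave moving at speed $2$ with $\kappa=q+y$ and $\varpi=2y$, we have $-\varpi r_T-4\kappa r_Y=-4q\bar r_yy_X$. So (6.2) reproduces (3.7). There are two kinds of resonant perturbation.

**Forward modes.** Let $\lambda=\mu^2\hat\lambda$, and perturb $\varphi$ by $e^{\lambda t}(\tilde\phi(X)+\phi_0/\mu)$ with $\langle\tilde\phi\rangle=0$. Put $\eta=\tilde\phi_X-\hat\lambda\phi_0/2$.

To leading order, $\varpi$ changes by $2\eta$ and $\kappa$ by $\eta-\langle\eta\rangle$. Thus $y$ changes by $\eta$ and $q$ by $-\langle\eta\rangle$. The expression $\varphi_{TT}-4\varphi_{YY}$ changes by $\mu(4c_1\eta_X-4\hat\lambda\eta+2\hat\lambda\langle\eta\rangle)$. The limit problem is

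$$(4\hat\lambda-\mathcal L)\eta=\langle\eta\rangle\big(2\hat\lambda+g-s_1y_X\big),\tag{6.3}$$

where $s_1$ is a constant and

$$\mathcal L\eta=8b\eta_{XX}+((S-12y)\eta)_X+f'(y)\eta,\qquad g=-\partial_qf=16By(q+y).$$

**Backward modes.** Let $\lambda=4i\mu\hat p+\mu^2\hat\lambda$ with $0\ne\hat p\in(2\pi/\ell)\mathbb Z$. To leading order, the perturbation of $\varphi$ is $e^{i\hat p(Y+2T)}$. Eliminate $r$ and project the linearisation of (6.2) on this mode.

The terms containing second derivatives of $\varphi$ give either real multiples of $\hat p^2$, or functions of $y$ times $y_X$. The former affect only $\operatorname{Im}\hat\lambda$, and the latter have mean zero. Hence

$$\operatorname{Re}\hat\lambda=\tfrac12\big\langle\Gamma+\varpi\Gamma_\varpi-\tfrac12\varpi\Gamma_\kappa\big\rangle-2b\hat p^2.\tag{6.4}$$

### 6.2 All other modes

**Proposition 4.** *Let $C<0$. As $\mu\to0$, the Floquet exponents with $\operatorname{Re}\lambda\ge-\delta\mu^2$ consist of one exponent $\lambda=0$ and exponents converging, in the above scalings, to forward or backward eigenvalues. Every such eigenvalue with $\operatorname{Re}\hat\lambda>-\delta$ occurs, with its algebraic multiplicity.*

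*Proof.* **Structure of the equations.** Perturb $\tilde Z$ and its conjugate by the relative amounts $R+i\Phi$ and $R-i\Phi$. Expand $R,\Phi$ in modes $e^{\lambda t+ip(x-ct)}$ with $p=p_j=2\pi\mu j/\ell$. Set

$$\lambda'=\lambda-icp,\qquad s=|\lambda'|+|p|+\mu .$$

Write $\mathcal O(m)$ for an operator whose $(i,j)$ entry is $\lesssim m(p_j)(1+|i-j|)^{-n}$, with $n$ as large as we please. For $|p|\le p_0$, where $\lambda_0\ll p_0\ll1$, we claim that

$$\begin{aligned}d_RR+d_\times\Phi+\mathcal O(\mu^2+\mu s^2)R+\mathcal O(\mu s)\Phi&=0,\\ d_\Phi\Phi-d_\times R+\mathcal O(\mu s)R+\mathcal O(\mu s^2)\Phi&=0,\end{aligned}\tag{6.5}$$

where

$$d_\Phi=\lambda'^2+(1+b\lambda')(4p^2+p^4),\quad d_R=d_\Phi+2\mu(1-C\lambda'/a),\quad d_\times=4ip^3(1+b\lambda').$$

To see this, divide the linearised equation by $\tilde Z$ and subtract $(R+i\Phi)$ times (6.1), also divided by $\tilde Z$. The symbol $P$ at $\mu=\nu=0$ gives $d_\Phi$ and $d_\times$. The remaining terms are as follows.

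- By phase invariance, the undifferentiated terms contain only $R$. They equal $(2\mu+O(\mu^2))R$.
- The first time derivatives from $\nu$ and the cubic symbol give $-(\nu+D\rho)(R+i\Phi)_t-2C\rho R_t$. Here $\nu+D\rho=O(\mu^2)$.
- The first space derivatives from the cubic symbol have imaginary $O(\mu)$ coefficients, by reflection symmetry. They are therefore off-diagonal.
- The first derivatives multiplied by $\tilde Z_t/\tilde Z$ or $\tilde Z_x/\tilde Z$ are also off-diagonal to leading order, since these quotients are $O(\mu)$ with real parts $O(\mu^2)$.
- All other terms are $\mathcal O(\mu s^2)$.

Every term in $\Phi$ carries a derivative, so the column of its mode $p=0$ has a factor $\lambda$. When $|\lambda|\le\mu$ we multiply that column by $\mu/\lambda$. This removes one exponent $\lambda=0$. We then redefine $d_\Phi$ for this mode as $\mu(\lambda+\mu^2)$, moving $-\mu^3$ into the remainder. The remainder bounds in (6.5) still hold.

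**Lower bounds.** A monic quadratic with roots $-\gamma\pm i\Omega$ has modulus at least $2\Omega(\gamma+\operatorname{Re}\lambda')$. For $d_\Phi$ we have $\gamma\simeq2bp^2$ and $\Omega\simeq2|p|$. For $d_R$ we have $\gamma\simeq2bp^2+\mu|C|/a$ and $\Omega^2\simeq4p^2+2\mu$. This is where $C<0$ is needed.

When $|\lambda'|$ is much larger than the roots, the quadratic is comparable to $|\lambda'|^2$. Also $|d_R-d_\Phi|\ge\mu$. Together with $b>1$, these facts give

$$|d_\Phi|\gtrsim s^3,\quad|d_R|\gtrsim(s^2+\mu)^{3/2},\quad|d_Rd_\Phi|\gtrsim\mu s^3,\quad|d_\times|\le\tfrac23|d_Rd_\Phi|^{1/2}.\tag{6.6}$$

Moreover $|d_R(p_i)-d_R(p_j)|\lesssim\mu s(1+|i-j|)^2$. So $d_R$, like $s$, changes between two modes by at most a factor polynomial in $|i-j|$.

**The remainder.** Divide the rows and columns of (6.5) by $|d_R|^{1/2}$ or $|d_\Phi|^{1/2}$, as appropriate. By (6.6), the main part then has an inverse of norm at most $3$. Apart from rapidly decaying factors in $|i-j|$, the remainder has entries bounded by

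$$\sqrt\mu\quad(RR),\qquad\sqrt{\mu/s}\quad(R\Phi,\ \Phi R),\qquad\mu/s\quad(\Phi\Phi).$$

For $|p|>p_0$ we use instead the exact symbol $P$ in the basis $R\pm i\Phi$. It is $\gtrsim(1+|p|)^5$, while the remainder is $\mathcal O(\mu(1+|p|)^4)$. These modes contribute $O(\mu)$. This includes their coupling to $|p|<p_0/2$, for which $|i-j|\gtrsim1/\mu$.

By Schur's test, the part of the remainder involving any mode with $|j|\ge M$ has norm $\lesssim M^{-1/2}+\sqrt\mu$, uniformly in $\lambda$.

The finite block $|j|<M$ tends to zero unless $\lambda=O(\mu)$ and $d_\Phi(p_j)=O(\mu^3)$ for one of its modes. For $p\ne0$ we then have $d_\Phi=\lambda(\lambda-4ip)+O(\mu^3)$. Hence every exponent satisfies $\lambda=O(\mu^2)$ or $\lambda=4ip_j+O(\mu^2)$, with $j$ bounded.

**Convergence.** In either regime, freeze the weights at $\hat\lambda=0$ and multiply by the inverse of the main part. This gives the identity plus a compact operator that is analytic in $\hat\lambda$. Its entries converge by Section 6.1 and its tails are uniformly small. It therefore converges in norm, locally uniformly in $\hat\lambda$.

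After $R$ is eliminated, the limit is (6.3) or the scalar equation leading to (6.4). The operator form of Rouché's theorem (Gohberg & Sigal 1971) states that multiplicities are preserved under such convergence. ∎

### 6.3 The limit problems in a wide domain

The quantity averaged in (6.4) tends to $-2by_M^2$ on the SS plateau and to $2y_M^2(2G-b)$ on the TW plateau. As $\ell\to\infty$, the backward modes therefore have

$$\operatorname{Re}\hat\lambda=y_M^2(2\beta G-b)+o(1)-2b\hat p^2.\tag{6.7}$$

**Lemma 5.** *Let $\beta G<b$. There is $\delta_1>0$ such that, for large $\ell$, the only eigenvalues of (6.3) with $\operatorname{Re}\hat\lambda\ge-\delta_1$ are $0$ and*

$$\hat\lambda_W=\frac{\sqrt{9+32b^2}\,|y_M|\,(8D/a-b)}{2\ell\,(b-\beta G)}\,(1+o(1)).\tag{6.8}$$

*Both are simple.*

*Proof.* For large $|\hat\lambda|$, the resolvent of $\mathcal L$ is $O(1/|\hat\lambda|)$ in the maximum norm, uniformly in $\ell$. Then (6.3) gives $\eta=\langle\eta\rangle(\frac12+O(1/|\hat\lambda|))$, so $\eta=0$. We may thus take $\hat\lambda$ bounded.

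Each limiting front is monotone, and $f'=-4by_M^2$ at both of its ends. Its linearisation therefore has a simple eigenvalue $0$, with the rest of the spectrum strictly to the left (Sattinger 1976).

Cut $y_X$ smoothly in the middle of the plateaus to write $y_X=e_\uparrow+e_\downarrow$. Let $e^*_\uparrow,e^*_\downarrow$ be cut-off adjoint null functions of the fronts, normalised to be dual to $e_\uparrow,e_\downarrow$. These four functions are null functions of $\mathcal L$ or $\mathcal L^*$ up to errors exponentially small in $\ell$.

Consider the bordered problem

$$(4\hat\lambda-\mathcal L)\eta^\perp+b_\uparrow e_\uparrow+b_\downarrow e_\downarrow=h,\qquad\int e^*_{\uparrow}\eta^\perp=\int e^*_{\downarrow}\eta^\perp=0.$$

It is uniformly invertible in the maximum norm for $\operatorname{Re}\hat\lambda\ge-\delta_1$. Otherwise there would be normalised solutions with $h\to0$ as $\ell\to\infty$. Pairing with $e^*_{\uparrow,\downarrow}$ gives $b_{\uparrow,\downarrow}\to0$. Centring at a maximum of $|\eta^\perp|$ then gives a nonzero bounded limit. It solves either a plateau problem, or a front problem together with the orthogonality condition. Both are impossible.

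The same limiting argument shows that, for $h=2\hat\lambda+g$, the solution approaches $h/(4\hat\lambda+4by_M^2)$ away from the fronts. Since $g(0)=0$ and $g(y_M)=4y_M^2G$, one minus its mean tends to

$$\mathcal E(\hat\lambda)=\frac{2\hat\lambda+4y_M^2(b-\beta G)}{4\hat\lambda+4by_M^2}.$$

Now write $\eta=\alpha'y_X+\alpha e_\uparrow+\eta^\perp$ and $m=\langle\eta\rangle$. The operator in (6.3) maps $y_X$ to $4\hat\lambda y_X$. This contributes one eigenvalue $0$, and $\alpha'$ drops out of the other equations.

Differentiating the front equations in $q$ shows that $\int(e^*_\uparrow-e^*_\downarrow)g\to k_0$. Pairing (6.3) with $e^*_\uparrow-e^*_\downarrow$, and taking the mean of $\eta$, gives

$$4\hat\lambda\alpha=m\big(k_0+O(\hat\lambda)+o(1)\big),\qquad m\big(\mathcal E(\hat\lambda)+o(1)\big)=\alpha y_M/\ell,$$

up to exponentially small multiples of $\alpha$ and $m$. The remaining eigenvalues are thus the zeros of

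$$4\hat\lambda\big(\mathcal E(\hat\lambda)+o(1)\big)-\frac{y_M}{\ell}\big(k_0+O(\hat\lambda)+o(1)\big).$$

The only zero of $\mathcal E$ is negative, and we take $\delta_1$ small enough to exclude it. By Rouché's theorem there is exactly one zero, asymptotic to $y_Mk_0/(4\ell\mathcal E(0))$. By (4.4), and since $8B-9b=8D/a-b$, this is (6.8). ∎

*Proof of Theorem 3(ii).* If $2\beta G>b$, then (6.7) with $\hat p=2\pi/\ell$ gives an unstable exponent. If $2\beta G<b$ but $8D/a>b$, then (6.8) does.

If (5.3) holds, Proposition 4, (6.7) and Lemma 5 leave exactly two exponents in $\operatorname{Re}\lambda\ge-\delta\mu^2$ for small $\delta$. They are accounted for by the symmetry modes $u_x$ and $u_t$.

The linear part of (1.2) generates an analytic semigroup on $H^4\times L^2$, as for other strongly damped wave equations (Webb 1980). The nonlinearity is smooth from $H^4\times H^2$ to $H^1$, so (1.2) defines a smooth local semiflow on $H^4\times H^2$.

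As $|K|\to\infty$, the roots of $P$ tend to $-\infty$ and $-1/b$. The linearised nonlinearity is a compact perturbation. Hence the linearised period map has essential spectral radius less than one, and all its spectrum apart from the double multiplier $1$ lies strictly inside the unit circle. The torus of translates is therefore normally attracting, with asymptotic phase (Henry 1981). ∎

## 7. Conclusions

We have proved that LTW-SS occur generically near the TB point of (1.2) when $A<0$, together with their counterparts LSS-TW. They lie within $O(\mu^2)$ of the half line $L_m$. On the line, the background wavenumber selects the speed and width. In a periodic domain, the number of rolls selects the width through (5.2). For $C<0$, condition (5.3) decides stability in wide domains, and perturbations of the width decay at the rate $\mu^2|\hat\lambda_W|$.

These states have small amplitude and weak amplitude contrast, and their envelopes move much faster than their rolls. We do not claim that they lie on the branch of large-amplitude states computed by ARS. In the case I− used there, the states of Theorem 3 are unstable. The stable ones occur in seven cases where ARS did not look for localisation.

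Continuation to large amplitude remains open, as does a proof of existence for the other new state of ARS, the localised SS in a modulated wave background.

## References

Al Saadi, F., Knobloch, E., Nelson, M. & Uecker, H. (2024) Time-dependent localized patterns in a predator-prey model. arXiv:2403.15788.

Alrihieli, H., Rucklidge, A. M. & Subramanian, P. (2021) Spatial localisation beyond steady states in the neighbourhood of the Takens–Bogdanov bifurcation. *IMA J. Appl. Math.* **86**, 984–1009; arXiv:2010.00360.

Caroli, B., Caroli, C. & Fauve, S. (1992) On the phenomenology of tilted domains in lamellar eutectic growth. *J. Phys. I France* **2**, 281–290.

Coullet, P., Goldstein, R. E. & Gunaratne, G. H. (1989) Parity-breaking transitions of modulated patterns in hydrodynamic systems. *Phys. Rev. Lett.* **63**, 1954–1957.

Dangelmayr, G. & Knobloch, E. (1987) The Takens–Bogdanov bifurcation with O(2)-symmetry. *Phil. Trans. R. Soc. A* **322**, 243–279.

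Faye, G. & Scheel, A. (2018) Center manifolds without a phase space. *Trans. Amer. Math. Soc.* **370**, 5843–5885.

Fenichel, N. (1979) Geometric singular perturbation theory for ordinary differential equations. *J. Differential Equations* **31**, 53–98.

Gohberg, I. C. & Sigal, E. I. (1971) An operator generalization of the logarithmic residue theorem and the theorem of Rouché. *Math. USSR Sb.* **13**, 603–625.

Henry, D. (1981) *Geometric Theory of Semilinear Parabolic Equations.* Springer.

Lin, X.-B. (1990) Using Melnikov's method to solve Silnikov's problems. *Proc. Roy. Soc. Edinburgh A* **116**, 295–325.

Riecke, H. (1998) Localized structures in pattern-forming systems. arXiv:patt-sol/9810002.

Riecke, H. & Paap, H.-G. (1992) Parity-breaking and Hopf bifurcations in axisymmetric Taylor vortex flow. *Phys. Rev. A* **45**, 8605–8610.

Roberts, T. & Sandstede, B. (2024) Homoclinic snaking of contact defects in reaction-diffusion equations. arXiv:2410.02621.

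Rubinstein, J. & Sternberg, P. (1992) Nonlocal reaction–diffusion equations and nucleation. *IMA J. Appl. Math.* **48**, 249–264.

Sattinger, D. H. (1976) On the stability of waves of nonlinear parabolic systems. *Adv. Math.* **22**, 312–355.

Tateyama, Y., Greve, D., Ito, H., Komura, S., Kitahata, H. & Thiele, U. (2026) Higher-codimension points as organizing centers in nonreciprocal pattern-forming systems with O(2)-symmetry. arXiv:2602.04325.

Vanderbauwhede, A. & Iooss, G. (1992) Center manifold theory in infinite dimensions. *Dynamics Reported* **1**, 125–163.

Webb, G. F. (1980) Existence and asymptotic behavior for a strongly damped nonlinear wave equation. *Canad. J. Math.* **32**, 631–643.
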